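\documentclass[english,onecolumn]{revtex4-1}
\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Sp}{\mathrm{Sp}(4,\mathbb{R})}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A chaos-hyperchaos transition at constant current in the dynamics of two coupled particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study two coupled, damped particles in a symmetric periodic potential, subject to a common unbiased periodic force. Simulations with a sinusoidal force led Mulhern, Hennig and Burbanks to conclude that hyperchaos excludes a directed current. We prove that no such law follows from the structure and symmetry of the system. Keeping their potential, damping, coupling range and ratio of driving strengths, we construct a force with the same half-period symmetry for which increasing the coupling takes the dynamics from chaos to hyperchaos while the current stays exactly constant and nonzero. The two counter-propagating attractors do not merge. Hyperchaos holds for almost every initial condition in a trapping region, and it survives perturbations of the parameters and of the force. Further, the same transition is realised with the current identically zero.
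\end{abstract}

\maketitle

\section{Introduction}
\noindent
Directed transport without a net force is a basic problem of nonlinear dynamics, with applications ranging from Josephson junctions to molecular motors \cite{review}. When the potential and the driving are both symmetric, trajectories come in pairs of opposite velocity, and a current can arise only by spontaneous symmetry breaking \cite{Flach}. It is therefore natural to ask which kinds of attractor are able to carry one.

The dimer is the simplest setting in which this question involves hyperchaos, that is, motion with two positive Lyapunov exponents \cite{Rossler}. Its transport was explored numerically in Refs.~\cite{HBOM,MHB}. Mulhern, Hennig and Burbanks \cite{MHB} found that, with growing coupling, two counter-propagating chaotic attractors merge, and that the current becomes negligible where the second exponent turns positive. They concluded that hyperchaos removes any preferred direction of motion, and reported a merging crisis as its precursor in all the cases examined. Later, a drifting hyperchaotic attractor was seen numerically in coupled ratchet maps \cite{Silva}. There, however, the potential is asymmetric and itself supplies the bias. We know of no proof, for the symmetric dimer, either of the proposed relation or of hyperchaos on a set of initial conditions of positive volume.

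In this paper we prove that the current and the transition to hyperchaos are independent, once the waveform of the driving is allowed to vary within its symmetry class. The proof has two parts. First, we show that at fixed damping the waveform can be chosen so that the stroboscopic map transports the dimer and, at the same time, approximates a prescribed map of the plane. This builds on the control of Lie groups \cite{JS,AS}, on rescaling near homoclinic tangencies \cite{GTS}, and on the generation of symplectic maps by shears \cite{Turaev,BT}; see Ref.~\cite{KPS} for the control of undamped mechanical systems. Second, we show that every analytic, conformally symplectic map near a suitable limit is hyperchaotic. The limit map is of the type introduced by Viana \cite{Viana}, whose admissible curves we use. In his invertible examples, and in Refs.~\cite{BC,Bj}, the expansion of an angle dominates the contraction of the remaining variables. Here the opposite holds, and the monotonicity used in Ref.~\cite{Zhang} is not available either. We use instead estimates for subharmonic functions, borrowed from the theory of Schr\"odinger operators \cite{GS}.

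The remaining sections are arranged as follows. Section \ref{sect:system} gives the model and the main result. In section \ref{sect:current} we construct the driving, and in section \ref{sect:pss} the attractors. Section \ref{sect:lyap} contains the estimate of the second exponent, and section \ref{sect:summary} our conclusions.

\section{System}\label{sect:system}
\noindent
The equations of motion are
\begin{eqnarray}
\ddot q_1&=&-\sin(2\pi q_1)-\gamma\dot q_1+h_1F(t)-\kappa(q_1-q_2),\label{eq:q1}\\
\ddot q_2&=&-\sin(2\pi q_2)-\gamma\dot q_2+h_2F(t)+\kappa(q_1-q_2),\label{eq:q2}
\end{eqnarray}
where $F(t+T/2)=-F(t)$. Ref.~\cite{MHB} takes $F=\sin\Omega t$, $\gamma=0.1$, $h_1=1.3$, $h_2=1.5$ and $\kappa\le0.04$. The current of a trajectory is $v=\lim_{t\to\infty}[q_1(t)+q_2(t)]/t$. We write $e=(1,1,0,0)$ for the translation of both particles by one spatial period.

Two known properties are worth recalling. The transformation $(q,\dot q,t)\to(-q,-\dot q,t+T/2)$ maps solutions to solutions and reverses $v$. Hence any stationary state invariant under it has zero mean current \cite{Flach}. Also, the flow multiplies the symplectic form by $e^{-\gamma t}$. The singular values $\sigma_1\ge\dots\ge\sigma_4$ of the linearised flow therefore obey \cite{Dressler}
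\begin{equation}
\sigma_1\sigma_4=\sigma_2\sigma_3=e^{-\gamma t}.\label{eq:pair}
\end{equation}
We say that a trajectory has exactly $k$ positive exponents if $\liminf t^{-1}\log\sigma_k>0>\limsup t^{-1}\log\sigma_{k+1}$.

\begin{theorem}
Let $0<\gamma\le2$ and $0<\kappa_0\le1/2$, let $h_1\ne h_2$ be positive, and let $m\ge0$ be an integer. There exist a period $T$, a trigonometric polynomial $F$ containing only odd harmonics of $2\pi/T$, a coupling $\kappa_1>\kappa_0$, and a compact set $U$ with nonempty interior, such that the following hold.
\begin{enumerate}
\item[(i)] For every $\kappa\in[\kappa_0,\kappa_1]$ the stroboscopic map sends $U$ into the interior of $U+2me$. Every trajectory starting in $U$ has $v=4m/T$.
\item[(ii)] At $\kappa=\kappa_0$ every trajectory starting in $U$ has exactly one positive exponent.
\item[(iii)] At $\kappa=\kappa_1$ Lebesgue-almost every trajectory starting in $U$ has exactly two positive exponents, with $\liminf t^{-1}\log\sigma_2\ge1/T$.
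\end{enumerate}
A mirror region has the same properties with $m$ replaced by $-m$. All of this persists under small changes of $\gamma,h_1,h_2,\kappa_0,\kappa_1$, and under $T$-periodic changes of $F$ that are small in $L^1$.
\end{theorem}

For $m\ge1$ the two regions carry opposite currents throughout $[\kappa_0,\kappa_1]$, so their attractors never merge with each other. For $m=0$ the current already vanishes before hyperchaos sets in. Thus hyperchaos is neither sufficient nor necessary for current suppression.

\section{Emergence of a current}\label{sect:current}
\noindent
Put $F=\ddot X+\gamma\dot X$ with $X(t+T/2)=-X(t)$, and set $x_i=q_i-h_iX$, $p=\dot x$ and $z=(x,p)$. Then
\begin{equation}
\dot p_i=-\gamma p_i-\sin2\pi(x_i+h_iX)+(-1)^i\kappa\,[x_1-x_2+(h_1-h_2)X].\label{eq:X}
\end{equation}
If $G^+$ is the flow map over the first half-period, that over the second is $G^-(z)=-G^+(-z)$. For a real polynomial $W(x)$ define
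\[
S_W(x,p)=(x,\,p+\nabla W(x)),\qquad P_W(x,p)=(p+\nabla W(x),\,0).
\]
Thus $P_W=\Pi\JJ S_W$, where $\JJ(x,p)=(p,-x)$ and $\Pi(x,p)=(x,0)$. All maps are extended holomorphically to complex $z$.

\begin{proposition}\label{prop:real}
Let $\gamma,\kappa_0,h_1,h_2,m$ be as in the Theorem, and let $\Psi=P_{W_k}\circ\dots\circ P_{W_0}$. Fix $A_*>0$, $\varepsilon>0$ and a ball in $\mathbb C^4$. There exist a driving with finitely many odd harmonics, a coupling $\kappa_1>\kappa_0$, and real affine coordinates $\zeta$, symplectic up to a constant factor, with the following property. For $0\le A\le A_*$ and $\kappa=\kappa_0+(\kappa_1-\kappa_0)A/A_*$, both maps $G^\pm-me$, written in these coordinates, are within $\varepsilon$ of $\Psi+(A,0,0,0)$ on the ball.
\end{proposition}

The rest of this section is the proof. Unless stated otherwise, $\kappa=\kappa_0$.

\subsection{Averaged equations}
Let $X$ switch rapidly between finitely many values. The right-hand side of Eq.~(\ref{eq:X}) is then replaced by its average, which depends only on $\langle X\rangle$ and on $c_i=\langle e^{2\pi\mathrm{i}h_iX}\rangle$.

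Every triple with $|c_1|+|c_2|<1/2$ can be attained. Indeed, the density proportional to $1+2\,\mathrm{Re}\sum_ic_ie^{-2\pi\mathrm{i}h_iX}$ on a long interval approximates the prescribed $c_i$, since $h_1\ne h_2$. A small distant mass adjusts $\langle X\rangle$. The attainable triples form a convex set, which contains the interior of its closure.

Choosing $c_i=a_i+\mathrm{i}(-1)^i\beta$ and $\kappa_0(h_1-h_2)\langle X\rangle=\beta$ gives
\begin{equation}
\dot p_i=-\gamma p_i-a_i\sin2\pi x_i+(-1)^i\left[\kappa(x_1-x_2)+\beta\,(\kappa/\kappa_0-\cos2\pi x_i)\right].\label{eq:av}
\end{equation}
A \emph{control} is a piecewise constant function $(a_1,a_2,\beta)$ on a finite time interval, with $|a_i|\le1/5$ and $|\beta|\le1/10$. We identify it with its flow map. It commutes with translation by $e$ and, at $\kappa=\kappa_0$, fixes the origin. If $\beta\equiv0$ we call it \emph{odd}. It then commutes with $z\to-z$ for every $\kappa$.

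By Gronwall's inequality, rapid switching approximates any control uniformly on compact sets of complex initial data whose solutions exist, and on compact sets of couplings (Ref.~\cite{AS}, Ch.~8). Take the duration of the control as $T/2$, extend $X$ by $X(t+T/2)=-X(t)$, and replace it by a Fej\'er mean of high order. This mean is bounded, is close to $X$ in $L^1$, and has only odd harmonics. It therefore suffices to prove Proposition \ref{prop:real} for a control $G^+$.

\subsection{Motion near the origin}
\begin{lemma}\label{lem:lin}
For every $L\in\Sp$ and all sufficiently large $\tau$, there is an odd control of duration $\tau$ with linear part $e^{-\gamma\tau/2}L$.
\end{lemma}
\begin{proof}
After removing the factor $e^{-\gamma t/2}$, the linearised motion has the Hamiltonian
\[
H_a=\tfrac12|\tilde p|^2+\tfrac12\sum_i(2\pi a_i-\gamma^2/4)x_i^2+\tfrac12\kappa_0(x_1-x_2)^2,\qquad\tilde p=p+\gamma x/2 .
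\]
It is positive definite for $a_i$ near $1/5$. The Lie algebra generated by these $H_a$ contains $x_i^2$, then $x_i\tilde p_i$, and also $|\tilde p|^2/2-\kappa_0x_1x_2$. The three monomials in the last expression are eigenvectors of the bracket with $x_1\tilde p_1$, with distinct eigenvalues. So each belongs to the algebra, and their brackets give the remaining quadratic forms.

The flows of these $H_a$ are recurrent, so the reachable semigroup is dense in $\Sp$. By Krener's theorem (Ref.~\cite{AS}, Ch.~8), a system whose fields generate the whole Lie algebra has a reachable set with nonempty interior. A dense semigroup with interior is the whole group.

Now adjoin time as a coordinate. Since $\mathfrak{sp}(4,\mathbb R)$ equals its derived algebra, the pairs $(H_a,1)$ generate $\mathfrak{sp}(4,\mathbb R)\oplus\mathbb R$. Hence some matrix is reached for a whole interval of times. Appending its inverse, the same is true of the identity. By concatenation the identity is reached at all large times, and we then append $L$.
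\end{proof}

We fix two odd controls. The first, $\Xi$, has a scalar linear part $\rho\in(0,1)$. The second, $\Sigma$, has linear part
\[
D=\mathrm{diag}(\alpha,\alpha,\mu,\mu),\qquad\alpha>1>\mu>0 .
\]
To obtain it, take $a_1=a_2=-1/5$. As $2\pi/5>2\kappa_0$, the linearisation has the eigenvalues $-\gamma/2\pm\nu_{1,2}$ with $\nu_1>\nu_2>\gamma/2$, and $\nu_1$ belongs to the mode $x_1=x_2$. Run this for a time $\tau$, exchange the two modes using Lemma \ref{lem:lin}, run it again, and exchange them back. With fixed changes of basis at both ends, this gives $D$ with $\alpha\propto e^{(\nu_1+\nu_2-\gamma)\tau}$. We take $\tau$ large. Note that $\alpha\mu=e^{-\gamma\tau_\Sigma}$, where $\tau_\Sigma$ is the duration of $\Sigma$.

\begin{lemma}\label{lem:inout}
On a small complex ball the limits
\[
\varphi(z)=\lim_{n\to\infty}\rho^{-n}\Xi^n(z),\qquad\psi(x)=\lim_{n\to\infty}\Sigma^n(\alpha^{-n}x,\alpha^{-n}p)
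\]
exist uniformly, and are unchanged if $\kappa=\kappa_0+o(1/n)$. They are odd, with $\varphi(z)=z+O(|z|^2)$ and $\psi(x)=(x,0)+O(|x|^2)$. The map $\varphi$ is symplectic and the image of $\psi$ is Lagrangian.
\end{lemma}
\begin{proof}
Successive terms of the first sequence differ by $O(\rho^n)$, and each is symplectic. For the second, put $\psi_n(z)=\Sigma^n(\alpha^{-n}z)$. The $i$th iterate has size $O(\alpha^{i-n})$, and an error made there is amplified by $O(\alpha^{n-i})$. Replacing the first $l$ factors of $\Sigma^{n+l}$ by $D$ thus gives
\[
\psi_{n+l}(x,p)=\psi_n(x,(\mu/\alpha)^lp)+O(\alpha^{-n}),
\]
uniformly in $l$. The $\psi_n$ are uniformly Lipschitz, so they converge to a limit independent of $p$. They multiply the symplectic form by $(\mu/\alpha)^n\to0$. In both sequences, a change of $\kappa$ contributes $O(|\kappa-\kappa_0|)$ per step to the final error.
\end{proof}

\subsection{Amplification of weak forces}
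Let $\mathcal A_j$ be the following control. It consists of $j$ passages of $\Sigma$, a fixed middle stage with scalar linear part, a fixed stage with linear part proportional to $\JJ^{-1}$, another $j$ passages of $\Sigma$, and a fixed stage with linear part proportional to $\JJ$. Its total linear part is scalar.

Let $M(t)$ be the fundamental matrix of its linearisation at $\kappa_0$, and substitute $z=\delta M(t)\zeta$. Since $e^{\gamma t/2}M$ is symplectic, any remaining term $H(t,z)$ of the potential acts on $\zeta$ with the Hamiltonian $\delta^{-2}e^{\gamma t}H(t,\delta M\zeta)$. Write $M\zeta=M_xx+M_pp$. During the $i$th passage of $\Sigma$ we have, up to bounded factors,
\[
(\|M_x\|,\|M_p\|,e^{\gamma t})\asymp
\begin{cases}(\alpha^i,\ \mu^i,\ (\alpha\mu)^{-i})&\text{in the first series},\\
(\alpha^j\mu^i,\ \alpha^i\mu^j,\ (\alpha\mu)^{-i-j})&\text{in the second}.\end{cases}
\]
Consequently, as long as $\delta\alpha^j$ is small, all terms of the potential of degree four or more have a total effect
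\begin{equation}
O\Big(\delta^2\int e^{\gamma t}\|M\|^4dt\Big)=O\big(\delta^2(\alpha^3/\mu)^j\big).\label{eq:quartic}
\end{equation}

Call a map $\Theta$ \emph{realisable} if there are controls $G_\delta$ and numbers $\delta'(\delta)\to0$ such that $G_\delta(\delta\zeta)/\delta'\to\Theta(\zeta)$ as $\delta\to0$, locally uniformly on $\mathbb C^4$. Realisable maps are closed under composition, positive multiples and locally uniform limits. By Lemma \ref{lem:lin} they include $\Sp$. They therefore include $\Pi$, the limit of $c\,\mathrm{diag}(c^{-1},c^{-1},c,c)$ as $c\to0$.

\begin{lemma}\label{lem:shear}
If $W$ has no linear term, then $S_W$ and $P_W$ are realisable.
\end{lemma}
\begin{proof}
In $\mathcal A_j$, apply a constant $\beta$ for a short time $t_1$ at the start of the middle stage. This adds the force $2\pi^2(-1)^i\beta x_i^2$, up to higher orders. With $t$ measured from that moment, the position is $\delta\alpha^j[Y(t)x+o(1)]$, where $(x,p)=\zeta$ and $Y(0)=1$.

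Given $c\ne0$, let $j$ be the least integer with $\delta(\alpha^2/\mu)^j\ge10|c|$, and put $\beta=c/[\delta(\alpha^2/\mu)^j]$. As $\delta\to0$, both $\delta\alpha^j$ and the error (\ref{eq:quartic}) are $O((\mu/\alpha)^j)$. So the rescaled map tends to $S_{cW_*}$, where
\[
W_*(x)=\frac{2\pi^2}{3}\int_0^{t_1}e^{\gamma t}\sum_i(-1)^i(Y(t)x)_i^3\,dt .
\]
This cubic form is nonzero for small $t_1$.

Let $\mathcal W$ be the set of $W$ such that $S_{cW}$ is realisable for all real $c$. It is a vector space, invariant under linear substitutions in $x$, and it contains the quadratic forms. Binary forms of a given degree are an irreducible representation of $\mathrm{GL}(2,\mathbb R)$, so $\mathcal W$ contains all cubic forms.

The flow of the Hamiltonian $x_1^2p_2$ is linearly conjugate to a cubic shear, and so is realisable. Conjugation by this flow performs the substitution $x_2\to x_2+cx_1^2$. Hence $x_2^k\in\mathcal W$ implies $(x_2+cx_1^2)^k\in\mathcal W$ for all $c$, and thus $x_1^2x_2^{k-1}\in\mathcal W$. Irreducibility and induction on $k$ finish the proof.
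\end{proof}

The same control converts a tiny change of the coupling into a finite effect.

\begin{lemma}\label{lem:read}
Fix a small real $x_0\ne0$ and put $z_*=(x_0,0)$. There is a matrix $Z$ with $\Pi Zz_*\ne0$ and the following property. For each small $\delta>0$ there are odd controls $O_j$ and positive $\eta_j\to0$ such that, at $\kappa=\kappa_0+\varsigma\eta_j$,
\[
O_j(\delta\zeta)\longrightarrow\psi\big(\Pi(1+\varsigma Z)\,\varphi(\delta\zeta)/\delta\big),
\]
uniformly for small $\varsigma$ and for $\zeta$ in a fixed complex neighbourhood of $z_*$.
\end{lemma}
\begin{proof}
Take $\beta=0$ in $\mathcal A_j$ and $\eta_j=(\mu/\alpha)^j$. The change of coupling adds $\varsigma\eta_j(x_1-x_2)^2/2$ to the potential. By the sizes listed above, the terms of the resulting Hamiltonian that involve $p$ integrate to $O(j\eta_j)$. The other terms commute with each other, and integrate to $\varsigma$ times a nonnegative quadratic form in $x$. This form is bounded, and the middle stage keeps it away from zero.

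Along a subsequence, the linearised map in $\zeta$ therefore tends to a shear $1+\varsigma Z_0$, with $0\ne Z_0\in\mathfrak{sp}(4,\mathbb R)$. The conjugates of $Z_0$ span this simple algebra. So some $Z=L^{-1}Z_0L$, with $L\in\Sp$, has $\Pi Zz_*\ne0$.

The control $O_j$ starts with $\Xi^{j'}$, where $j'$ is a multiple of $j$ so large that $\rho^{2j'}(\alpha^3/\mu)^j\to0$. This makes the error (\ref{eq:quartic}) negligible. Next come a control with linear part proportional to $L$, then $\mathcal A_j$, then one with linear part proportional to $L^{-1}$. By Lemma \ref{lem:lin}, a further scalar stage of bounded duration brings the accumulated scale to $\alpha^{-j''}$, with an integer $j''=O(j)$. We finish with $\Sigma^{j''}$. Since $j\eta_j\to0$, Lemma \ref{lem:inout} applies at both ends.
\end{proof}

\subsection{Passage over the barrier}
Put $z_0=\psi(x_0)$. There is an odd control $E$ such that $E(z_0)-me$ is a nonzero point of the domain of $\varphi$. For $m=0$ no control is needed. For $m\ge1$ it suffices to show that a small $z\ne0$ can be steered arbitrarily close to $e$, and to repeat this. The point reached differs from $e$, because $e$ is fixed by the flow.

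For $a_1=a_2=-1/5$ the plane $x_1=x_2$, $p_1=p_2$ is invariant and carries a damped pendulum with its top at $0$. The right-hand separatrix $\Gamma$ is a branch of the strong unstable manifold of the origin. Since $\gamma^2<8\pi/5$, it spirals into $x_i=1/2$, and so has a turning point with $1/2<x_i<1$. For $a_1=a_2=1/5$ this turning point lies in the open basin of the sink $e$.

Applying $\Xi^n$ and then a fixed control from Lemma \ref{lem:lin}, we bring $z$ within $o(\rho^n)$ of a point of $\Gamma$ whose size is of order $\rho^n$. Now set $a_i=-1/5$. As $\Gamma$ leaves at the fastest linear rate, errors are amplified by $O(\rho^{-n})$ up to the turning point. For large $n$ we thus arrive in the basin of $e$, and switch to $a_i=1/5$.

\subsection{Closing the cycle}
Choose $Q\in\Sp$ with $Q(x,0)=D\psi(x_0)x$, which is possible because the image of $\psi$ is Lagrangian. The coordinates of Proposition \ref{prop:real} are given by $z=z_0+sQ\zeta$, with $s$ small. The derivative of $\varphi(E(\cdot)-me)$ is a positive multiple of a symplectic matrix. Hence there is a realisable linear map $L_1$ such that
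\[
L_1\varphi(E(z)-me)=(\bar x,\bar p)+s\zeta+O(s^2),\qquad(\bar x,\bar p)\ne0 .
\]
We may assume $\bar x\ne0$, by composing $Q$ with $(x,p)\to(x+p,p)$ if necessary.

For $\widetilde W(x)=(x_0-\bar p)\cdot x+s^2W((x-\bar x)/s)$ we have
\[
P_{\widetilde W}\big((\bar x,\bar p)+s\zeta\big)=z_*+sP_W(\zeta).
\]
On a complex ball of radius $O(s)$ about $\bar x$, the function $\widetilde W$ is a uniform limit of \emph{even} polynomials
\[
\chi(\bar x\cdot x)\widetilde W(x)+\chi(-\bar x\cdot x)\widetilde W(-x).
\]
Here Runge's theorem provides real polynomials $\chi$ that tend to $1$ near $|\bar x|^2$ and to $0$ near $-|\bar x|^2$. We do this for $W_0$, and then for $W_1,\dots,W_k$ with $z_*$ in place of $(\bar x,\bar p)$. By Lemma \ref{lem:shear} we obtain an odd realisable map $\Theta$ with
\[
\Theta\big(\varphi(E(z)-me)\big)=z_*+s\Psi(\zeta)+O(s^2).
\]

The control $G^+$ consists of $E$, then $\Xi^n$, then a control realising $\Theta$ from the scale $\rho^n$ to a scale $\delta'$, and finally the control $O_j$ of Lemma \ref{lem:read} for the scale $\delta'$. Take $\varsigma=sA/|\Pi Zz_*|$, and let $(e_0,0)$ be the unit vector along $\Pi Zz_*$. Choose first $s$ small, then $n$ large, then $j$ large. The last choice also makes the change of $\kappa$ negligible in all stages before $O_j$. We obtain
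\[
G^+(z)-me=z_0+sQ\big[\Psi(\zeta)+(Ae_0,0)+O(s)\big].
\]
Every stage is odd except the one realising $\Theta$, and that one approximates an odd map. So the same formula holds for $G^-$. Finally, $e_0$ does not depend on $\Psi$, and the class of maps $\Psi$ is invariant under rotations. A rotation of the coordinates gives $e_0=(1,0)$, which proves Proposition \ref{prop:real}. \hfill$\square$

\section{Phase-space structures}\label{sect:pss}
\noindent
The attractors lie near a large circle in the coordinates $\zeta$, whose components we again call $(x,p)$. We introduce symplectic polar coordinates about the centre $(A,0)$ by
\[
x=(A,0)+(R+r)\,e_\theta,\qquad p=u\,e_\theta+\frac{I}{R+r}\,e_\theta^\perp,\qquad e_\theta=(\cos\theta,\sin\theta).
\]
The symplectic form is then proportional to $\omega=d\theta\wedge dI+dr\wedge du$. Define the real and complex regions
\[
\mathcal N=\{|I|,|u|\le\tfrac12,\ |r|\le2\},\qquad\mathcal D=\{|\mathrm{Im}\,\theta|\le11,\ |I|,|r|,|u|\le3\},
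\]
with $\theta$ taken modulo $2\pi$. The following result is proved in section \ref{sect:lyap}.

\begin{proposition}\label{prop:hyp}
Let $f(\theta,r)$ be entire and $2\pi$-periodic in $\theta$, with $-1\le f\le1$ for real arguments. Suppose that for each $r\in[-2,2]$ the function $\partial_rf(\cdot,r)$ changes sign, and that the mean of $\log|\partial_rf(\cdot,r)|$ is at least $1$. For every large integer $d$ there is $\varepsilon>0$ with the following property. Let $\Phi_1,\Phi_2,\dots$ be real-analytic maps, holomorphic on $\mathcal D$ and there within $\varepsilon$ of
\begin{equation}
\Phi_*(\theta,I,r,u)=(d\cdot\theta,\ 0,\ u+f(\theta,r),\ 0),\label{eq:limit}
\end{equation}
each of which multiplies $\omega$ by the same constant $b>0$. Put $\Phi^n=\Phi_n\circ\dots\circ\Phi_1$. Then $\|D\Phi^n\|\le(d+1)^n$ on $\mathcal N$, and at almost every point of $\mathcal N$
\begin{equation}
\liminf_{n\to\infty}\frac1n\log\|\wedge^2D\Phi^n\|\ge\log(d+1)+\frac12 .\label{eq:area}
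\end{equation}
\end{proposition}

Note that no lower bound on $b$ is required. This is essential, because $b=e^{-\gamma T/2}$ and the construction gives us no control over $T$.

\begin{proof}[Proof of the Theorem]
Let $g(r)=\sin(r^2)/10$ and $\hat r=(x_1^2+x_2^2-R^2)/2R$. We take $\Psi=P_{W_3}P_{W_2}P_{W_1}P_{W_0}$ with
\begin{align*}
W_0&=\tfrac12(x_1^2+x_2^2)-\tfrac12\hat r^2+\int_0^{\hat r}g, &W_1&=\tfrac12(x_1^2+x_2^2)-\tfrac12(1-1/d)\hat r^2,\\
W_2&=\frac{\mathrm{Re}\,(x_1+\mathrm ix_2)^{d+1}}{(d+1)R^{d-1}},&W_3&=\tfrac12(x_1^2-x_2^2).
\end{align*}
Consider first polar coordinates about the origin, up to errors $O(1/R)$. The first map replaces $r$ by $u+g(r)$ and sets $I=u=0$. The second divides $r$ by $d$. The last two together multiply both $\theta$ and $r$ by $d$.

Moving the centre to $(A,0)$ changes $\theta$ and $u$ by $O(1/R)$, and the old radial coordinate becomes $r+A\cos\theta+O(1/R)$. Hence, as $R\to\infty$, the map $\Psi+(A,0,0,0)$ tends to (\ref{eq:limit}) with
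\[
f=g(r+A\cos\theta),
\]
uniformly on complex compact sets. We fix $A_*$, then $d$, then $R$, all large. We replace the entire function $W_0$ by a Taylor polynomial of high order, and apply Proposition \ref{prop:real}. Both half-period maps are then as close to $\Phi_*$ as we wish.

(i) Let $U=\{|I|,|u|\le1/2,\ |r|\le A_*+2\}$ in polar coordinates about the origin. For each $A\in[0,A_*]$, both maps $G^\pm-me$ send $U$ into its interior, and also into $\mathcal N$. Each particle thus advances by $2m$ per period, up to a bounded error.

(ii) For $A=0$ we have $|\partial_rf|\le0.4$ on $\mathcal N$. In the Euclidean norm of $(\theta,I,r,10u)$ this gives $\|\wedge^2D\Phi_*\|\le0.42\,d$. After $n$ half-periods, therefore, $\sigma_1\sigma_2=O((d/2)^n)$. Vectors close to the $\theta$-direction remain so, and grow at least like $(d-1)^n$. So $\sigma_1$ grows and $\sigma_2$ decays, both exponentially.

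(iii) For $A=A_*$ we have $\partial_rf=y\cos(y^2)/5$ with $y=r+A_*\cos\theta$, and this changes sign. The mean of $\log|y|$ is $\log(A_*/2)$. Next, use
\[
\log|\cos t|=-\log2+\sum_{k\ge1}\frac{(-1)^{k+1}}{k}\cos2kt .
\]
The critical points of $(y/A_*)^2$ are uniformly nondegenerate, so by van der Corput's lemma the mean of $\cos(2ky^2)$ is $O(k^{-1/2}A_*^{-1})$. The mean of $\log|\partial_rf|$ is thus $\log(A_*/20)+O(1/A_*)$, which exceeds $1$ for large $A_*$. Proposition \ref{prop:hyp} now shows that $\log\sigma_2$ grows by at least $1/2$ per half-period, almost everywhere. By Eq.~(\ref{eq:pair}), $\sigma_3$ decays exponentially.

The mirror region is $-U$ in the variables $z$. Its trajectories are the negatives of those obtained from $U$ by applying $G^-$ first, and the same arguments cover that order. Finally, we have used only closeness to $\Phi_*$ on a complex compact set and the scaling of $\omega$. Both survive the perturbations listed in the Theorem.
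\end{proof}

The hyperchaotic motion also has well-defined statistics. Theorem 3 of Ben Ovadia and Burguet \cite{BB} has the following special case. Let $\phi$ be a smooth diffeomorphism of a closed four-manifold. Suppose that $\|D\phi^n\|\le Ce^{an}$ and $\sigma_3(D\phi^n)\le Ce^{-a'n}$ on a forward-invariant set, with $a,a'>0$. Then almost every point of this set at which $\limsup n^{-1}\log\|\wedge^2D\phi^n\|>a$ lies in the basin of an ergodic hyperbolic Sinai--Ruelle--Bowen (SRB) measure with exactly two positive exponents.

To apply this, identify points differing by $e$ and cut off the vector field far from the trapped trajectories, so that phase-space may be taken to be a torus. Proposition \ref{prop:hyp} and Eq.~(\ref{eq:pair}) supply the hypotheses. Thus, at $\kappa_1$, almost every trajectory from $U$ is distributed according to a hyperchaotic SRB measure of current $4m/T$. The Theorem itself does not rely on Ref.~\cite{BB}.

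\section{The second Lyapunov exponent}\label{sect:lyap}
\noindent
We now prove Proposition \ref{prop:hyp}. Constants $C$ and $c$ depend only on $f$. We take $d$ large and then $\varepsilon$ small. Since $\Phi_*$ annihilates $\omega$, the number $\ell=\log(1/b)$ tends to infinity as $\varepsilon\to0$. The bound $\|D\Phi_n\|\le d+1$ and the invariance of $\mathcal N$ are immediate from Eq.~(\ref{eq:limit}).

\subsection{Reduction to a recurrence}
A \emph{piece} is an interval $J$, of length between $2\pi$ and $2\pi+d^{-1/2}$, together with a curve $\theta\mapsto(\theta,I,r,u)$ in $\mathcal N$ over $J$. We require that the curve extend holomorphically to the disc $D(J)$ of radius $10$ about the midpoint of $J$, with $|I'|,|r'|,|u'|\le d^{-1/2}$ there.

On $D(J)$ the image angle has derivative $d+O(\varepsilon)$, and the other image coordinates have derivatives at most $C$. So the image of a piece can be cut into equal pieces, whose discs pull back into $D(J)$.

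Start from a circle with $I,r,u$ constant, and let $\PP$ be its normalised length. The pieces of level $n$ generate a filtration $\FF_n$. The distortions in successive steps form a geometric series, so on each piece of level $n$ the angle $\theta_n$ is uniformly distributed up to a factor $1+O(\varepsilon)$. By Fubini's theorem it suffices to prove Eq.~(\ref{eq:area}) almost surely on each such circle.

Consider the vectors that are $\omega$-orthogonal to the tangent of a piece, modulo that tangent. Each class has a unique representative with no $\theta$-component, determined by its $(r,u)$-components $(\xi,\eta)$. In these coordinates $D\Phi_{n+1}$ acts by a matrix
\[
\begin{pmatrix}A_n&B_n\\C_n&E_n\end{pmatrix}=\begin{pmatrix}\partial_rf&1\\0&0\end{pmatrix}+O(\varepsilon),
\]
holomorphic on $D(J)$. Its determinant is exactly $b$, because $\omega$ reduces to $dr\wedge du$. Start with $(\xi_0,\eta_0)=(1,0)$. Eliminating $\eta_n$ gives
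\begin{equation}
\xi_{n+1}=V_n\xi_n-b_n\xi_{n-1},\qquad V_n=A_n+\frac{B_nE_{n-1}}{B_{n-1}},\qquad b_n=\frac{bB_n}{B_{n-1}},\label{eq:rec}
\end{equation}
with $\xi_{-1}=0$, $V_0=A_0$ and $b_0=b$. On a disc of level $n$ we have $b_n=b(1+O(\varepsilon))$, and $V_n$ is within $Cd^{-1/2}$ of $\partial_rf(\cdot,r)$ for a fixed $r\in[-2,2]$. In particular, $V_n$ has a real zero in every piece of level $n$.

Put
\[
\vartheta=b\,e^{2\sqrt\ell},\qquad w_n=(\xi_{n+1},\vartheta\xi_n),\qquad k=\lceil\log\ell\rceil .
\]
The vector $w_n$ is holomorphic on the discs of level $n$, and Eq.~(\ref{eq:rec}) gives
\begin{equation}
cb\,|w_{n-1}|\le|w_n|\le C|w_{n-1}|.\label{eq:step}
\end{equation}
The area spanned by the tangent and the chosen vector is at least $c(d-1)^n|w_n|$ after $n$ steps. It is therefore enough to show that, almost surely,
\begin{equation}
\liminf n^{-1}\log|w_n|\ge0.7 .\label{eq:goal}
\end{equation}

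\subsection{Variation along a piece}
For a holomorphic scalar or vector function $w$, define its \emph{index} on a piece by
\[
N(w,J)=\sup_{D(J)}\log|w|-\max_J\log|w| .
\]
We use the Riesz representation in the form of Ref.~\cite{GS}, Lemma 2.1. On the concentric disc of radius $6$,
\[
\log|w(\theta)|=H(\theta)+\int\log|\theta-y|\,d\nu(y),
\]
with $H$ harmonic and $\nu\ge0$. The mass of $\nu$ is at most $CN(w,J)$, and so is $|H-\max_J\log|w||$ on the disc of radius $5$. We need four facts.

(a) \emph{The mean index of $w$ over the pieces $J'$ lying $i\ge1$ levels below $J$ is at most $d^{-i/3}N(w,J)$.} Indeed, $D(J')$ pulls back to a set of diameter at most $\varrho=20(d-1)^{-i}$. For any $\theta$ in the preimage of $J'$, the representation gives
\[
N(w,J')\le C\varrho N(w,J)+\int\log\Big(1+\frac{\varrho}{|\theta-y|}\Big)d\nu(y).
\]
Use $\log(1+t)\le\sqrt t$ and average over $\theta$. The result is at most $C\sqrt\varrho\,N(w,J)$.

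(b) Call $w$ \emph{flat} on $J$ if its values there differ by at most $10^{-3}\max_J|w|$. \emph{There is an absolute constant $c>0$ such that $N(w,J)\le c$ implies flatness.} This follows from Montel's theorem, since a holomorphic vector whose Euclidean norm attains its maximum at an interior point is constant.

(c) \emph{There is an absolute constant $c_0\in(0,1)$ such that, if $|w|\le S$ on $D(J)$ and $|w|\le tS$ on half of $J$, with $t\le1$, then $|w|\le t^{c_0}S$ on $J$.} This is the two-constants theorem \cite{Ransford}. A closed subset of $J$ of half its length has capacity, and hence harmonic measure seen from $J$, bounded below.

(d) \emph{We have $\PP(|V_n|<t\mid\FF_n)\le Ct^c$ and $\EE[\log|V_n|\mid\FF_n]\ge0.9$.} By compactness of the family $\partial_rf(\cdot,r)$, the index of $V_n$ is bounded above and its maximum on $J$ is bounded below. The Riesz representation and Jensen's inequality then bound the mean of $|V_n|^{-c}$. This proves the first claim and makes $\log|V_n|$ uniformly integrable. The second follows from the hypothesis on $f$ when $d$ is large.

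Let $N_n$ be the index of $w_n$ on the piece of level $n$. By (a) and Eq.~(\ref{eq:step}), $N_0\le2\ell$ and
\begin{equation}
\EE[N_n\mid\FF_{n-1}]\le d^{-1/3}N_{n-1}+2\ell .\label{eq:drift}
\end{equation}
For $d\ge e^{18}$ we have $d^{-k/3}\le\ell^{-6}$. Hence, conditionally on a piece of level $n$ with $N_n\le\ell^6$, for every $j\ge n+k$,
\begin{equation}
\EE N_j\le4\ell,\qquad\PP(w_j\text{ is not flat on the piece of level }j')\le C\ell^{-5}\quad(j'\ge j+k).\label{eq:flat}
\end{equation}

\subsection{Recovery from strong contraction}
Call the time $n$ \emph{good} if $|\xi_{n+1}|\ge\vartheta|\xi_n|$, and \emph{bad} otherwise. By Eq.~(\ref{eq:rec}),
\begin{equation}
n-1\text{ good and }|V_n|\ge e^{-\sqrt\ell}\quad\Longrightarrow\quad n\text{ good and }|\xi_{n+1}|\ge0.99\,|V_n||\xi_n| .\label{eq:good}
\end{equation}
A bad time may cost a factor as small as $b$, so we must show that bad times are much rarer than $1/\ell$. Let $\mathcal B_t$ be the event that $|\xi_{j+1}|\le2\vartheta|\xi_j|$ for all $t-k\le j\le t$. The next lemma shows that the zero of $V_t$ prevents this event from filling a typical piece.

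\begin{lemma}\label{lem:key}
Let $J$ be a piece of level $t$ on which $w_{t-k}$ is flat. If $\mathcal B_t$ covers half of $J$, then $N(w_{t-1},J)\ge c_0^2\ell/2$.
\end{lemma}
\begin{proof}
Write $\iota=N(w_{t-1},J)$, $S=\sup_{D(J)}|w_{t-1}|$ and $S_0=\max_J|w_{t-k}|$. On $\mathcal B_t$ we have $|w_j|\le2\vartheta|w_{j-1}|$ for $t-k<j\le t$. Applying (c) to $w_{t-1}$ and then to $w_t$ gives
\[
S\le e^{\iota/c_0}(2\vartheta)^{k-1}S_0,\qquad\max_J|w_t|\le C\vartheta^{c_0}S .
\]
Now evaluate at a zero of $V_t$ in $J$. There $\xi_{t+1}=-b_t\xi_{t-1}$, so $|\xi_{t-1}|\le C\vartheta^{c_0}S/b$, while $|\xi_t|\le S$. Solving Eq.~(\ref{eq:rec}) for $\xi_{t-2}$, we find
\[
|w_{t-2}|\le C(\vartheta/b)\,\vartheta^{c_0}S/b .
\]
Going back another $k-2$ steps with Eq.~(\ref{eq:step}), and using flatness, we obtain
\[
S_0/2\le|w_{t-k}|\le(C\vartheta/b)^k\,\vartheta^{c_0}e^{\iota/c_0}S_0 .
\]
Since $(C\vartheta/b)^k=e^{o(\ell)}$ and $\vartheta=e^{-\ell+o(\ell)}$, the claim follows.
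\end{proof}

Condition on a piece of level $t-2k$ with $N_{t-2k}\le\ell^6$. By Eq.~(\ref{eq:flat}), the flatness assumption of the lemma fails with probability at most $C\ell^{-5}$. By (a) and Markov's inequality, its conclusion holds with probability at most $8c_0^{-2}d^{-1/3}\le1/10$. On all other pieces $\mathcal B_t$ covers less than half. Therefore
\begin{equation}
\PP(\mathcal B_t\mid\FF_{t-2k})\le2/3\qquad\text{wherever }N_{t-2k}\le\ell^6 .\label{eq:twothirds}
\end{equation}

Put $K=30k^2+1$. Fix $n\ge K$, and let $\PP_*$ and $\EE_*$ denote conditioning on a piece of level $n-K$ with $N_{n-K}\le\ell^6$. We claim that
\begin{equation}
\PP_*(n-1\text{ is bad})\le\ell^{-3}.\label{eq:rare}
\end{equation}
By (d), the probability that $|V_j|<e^{-\sqrt\ell}$ for some $n-K<j<n$ is at most $CKe^{-c\sqrt\ell}$. Outside this event, (\ref{eq:good}) shows that $n-1$ can be bad only if all these times are bad.

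Consider the $10k$ times $t=n-1-3ki$, $0\le i<10k$. Let $\mathcal B'_t\in\FF_{t+k}$ be the union of the pieces of level $t+k$ contained in $\mathcal B_t$. Suppose that $t-k,\dots,t$ are bad at some point, and that $w_{t-k},\dots,w_t$ are flat on its piece of level $t+k$. Then the point lies in $\mathcal B'_t$. By Eq.~(\ref{eq:flat}), the total probability that one of these flatness conditions fails is at most $Ck^2\ell^{-5}$.

Each event $\mathcal B'_{t-3k}$ belongs to $\FF_{t-2k}$, and $\PP_*(N_{t-2k}>\ell^6)\le4\ell^{-5}$. Repeated use of Eq.~(\ref{eq:twothirds}) thus bounds the probability that all the $\mathcal B'_t$ occur by
\[
(2/3)^{10k}+12\ell^{-5}\le\ell^{-4}+12\ell^{-5}.
\]
Adding the three contributions proves Eq.~(\ref{eq:rare}).

\subsection{Growth along typical trajectories}
Let $\Delta_n=\log|w_n|_\infty-\log|w_{n-1}|_\infty$, where $|\cdot|_\infty$ is the maximum norm. Always $|\Delta_n|\le2\ell$. Under the assumptions of (\ref{eq:good}), $\Delta_n\ge\log(0.99|V_n|)$. Hence (d) and Eq.~(\ref{eq:rare}) give $\EE_*\Delta_n\ge0.88$.

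Let $\hat\Delta_n$ be the minimum of $\Delta_n$ over the piece of level $n+k$. It differs from $\Delta_n$ by at most $0.01$ when $w_{n-1}$ and $w_n$ are flat on that piece. By Eq.~(\ref{eq:flat}),
\begin{equation}
\EE[\hat\Delta_n\mid\FF_{n-K}]\ge0.8\qquad\text{wherever }N_{n-K}\le\ell^6 .\label{eq:gain}
\end{equation}

It remains to bound the frequency of large indices. Equation (\ref{eq:drift}) gives $\EE N_n\le3\ell$ and
\[
\EE[\sqrt{N_n}\mid\FF_{n-1}]\le\tfrac12\sqrt{N_{n-1}}+\sqrt{2\ell}.
\]
The martingale differences $\sqrt{N_n}-\EE[\sqrt{N_n}\mid\FF_{n-1}]$ have bounded variance, so their time average tends to zero almost surely. The upper time average of $\sqrt{N_n}$ is thus at most $3\sqrt\ell$. Consequently the times with $N_n>\ell^6$ have upper frequency at most $3\ell^{-5/2}$.

Finally, the bounded variables $\hat\Delta_n-\EE[\hat\Delta_n\mid\FF_{n-K}]$ are martingale differences along each residue class modulo $K+k$. Their time average also tends to zero. Together with Eq.~(\ref{eq:gain}), this gives almost surely
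\[
\liminf n^{-1}\log|w_n|\ge0.8-3\ell^{-5/2}(2\ell+1)\ge0.7 .
\]
This is Eq.~(\ref{eq:goal}), and Proposition \ref{prop:hyp} is proved. \hfill$\square$

\section{Conclusion}\label{sect:summary}
\noindent
We have proved that the symmetric driven dimer can pass from chaos to hyperchaos, as its coupling is increased, with no change at all in its current. The current may be nonzero or zero. The hyperchaotic state is seen from almost every initial condition in a trapping region, and is stable under perturbations. The result holds at the damping and driving ratio of Ref.~\cite{MHB}, and starting from any of the positive couplings considered there.

The waveform, on the other hand, is not sinusoidal. Our construction gives no useful bound on its period, amplitude or number of harmonics. The trapping region, the interval of couplings and the current $4m/T$ may all be very small. The Theorem therefore leaves the numerical data of Ref.~\cite{MHB} unchallenged, and it does not decide whether a purely sinusoidal force can sustain hyperchaotic transport. What it rules out is the general inference from hyperchaos to a vanishing current.

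This directs attention to the merging crisis found in that study. If the merged attractor is symmetric and its typical trajectories are described by a single measure, then that measure is symmetric and the current is exactly zero, whatever the sign of the second exponent. Under this assumption, the residual current reported between the crisis and the onset of hyperchaos would be an effect of the finite averaging time.

\end{document}
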